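\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\foD}{\mathfrak D}
\newcommand{\fod}{\mathfrak d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\oD}{\overline D}
\newcommand{\heart}{\heartsuit}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}

\title[Theta functions from the heart]{Theta functions from the heart of the canonical wall structure: a direct proof}
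\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,D)$ be a log Calabi--Yau pair obtained by blowing up hypersurfaces in the boundary of a toric variety. Arg\"uz proved that the coordinate ring of its Gross--Siebert mirror can be computed from broken lines in a wall structure on $\RR^n$, the heart of the canonical wall structure. We give a short proof of this theorem. Writing all monomials in the lattice dual to the boundary divisors absorbs the affine structure and the kinks into the wall-crossing functions. The resulting functions are the same for the heart and for the canonical wall structure, because $1+y=y(1+y^{-1})$. The two wall structures therefore have exactly the same broken lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The mirror that Gross and Siebert attach to a log Calabi--Yau pair $(X,D)$ has a coordinate ring with a basis of theta functions \cite{GS,GHS}. These are sums over broken lines in the canonical wall structure $\foD_{(X,D)}$, which lives on an affine manifold with singularities $B$.

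Suppose that $X$ is the blow-up of a toric variety $X_\Sigma$ along a union $H$ of hypersurfaces in its boundary. For such pairs Arg\"uz \cite{A} introduced the \emph{heart} $\foD^\heart_{(X,D)}$, a wall structure on $\RR^n$, and proved that it defines the same ring. She used this to write down equations of mirrors in dimension three. Her proof moves broken lines continuously through a third wall structure, which interpolates between the two, and follows them across the singularities of its affine structure. We show that in suitable coordinates the broken lines are already equal, so nothing needs to be moved.

\subsection{Background}
The two wall structures can be placed on the same cone complex. They then differ along the codimension one cones in three ways: in the affine structure, in the kinks, and in the attached functions.

The cone complex lies in $W\otimes\RR$, where the lattice $W$ has a basis $D_v^*$ dual to the components $D_v$ of $D$. To a curve class $\beta$ we associate the vector and the monomial
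\begin{equation}\label{eq:y}
\wt(\beta):=\sum_v(D_v\cdot\beta)\,D_v^*\in W,\qquad y^\beta:=t^\beta z^{-\wt(\beta)}.
\end{equation}
Note that $y^{\beta+\beta'}=y^\beta y^{\beta'}$. Our observation is that a broken line crossing a cone with kink $\kappa$ and function $f$ sees all three pieces of data only through the product $y^\kappa f$. Each point at which a toric boundary curve meets $H$ contributes a factor $1+y^{-E}$ to this product in the heart, where $E$ is the exceptional curve over the point. In the canonical wall structure it contributes $y^{-E}$ through the kink and $1+y^E$ through the function. These contributions are equal.

We use the construction of the mirror ring \cite{GS,GHS} and the formulas of Arg\"uz and Gross for the wall functions \cite{AG}, stated below as Theorems \ref{thm:GS} and \ref{thm:AG}. These formulas say nothing about broken lines. They are also the starting point of \cite[\S4]{A}, where both are needed to show that the heart is a wall structure. We use no result proved in \cite{A}.

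\subsection{Outline of the paper and main results}
In \S\ref{sec:setup} we recall the definitions. In \S\ref{sec:proof} we prove \cite[Theorem 4.6]{A} in the following form.

\begin{maintheorem}[= Theorem \ref{thm:main}]
The wall structures $\foD^\heart_{(X,D)}$ and $\foD_{(X,D)}$ have the same broken lines, carrying the same monomials. The map $\vartheta_u^\heart\mapsto\vartheta_u$ is an isomorphism from the ring of theta functions of the heart to the coordinate ring of the mirror to $(X,D)$.
\end{maintheorem}

As a complement, we check that relations in this ring can be read off at a single endpoint, as is done in practice. In \S\ref{sec:comparison} we compare the proof with earlier arguments. The closest is that of Gross, Hacking and Keel for surfaces \cite{GHK}.

\medskip
\noindent\textbf{Conventions.} The field $\kk$ is algebraically closed of characteristic zero. We write $N_1(X)$ for the lattice of numerical curve classes and $\overline{\mathrm{NE}}(X)$ for the closed cone of curves. Hyperplanes pass through the origin.

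\section{Mirrors to log Calabi--Yau pairs: blow-ups of toric varieties}\label{sec:setup}

\subsection{Curve classes and monoids}
We work in the setting of \cite[\S3.4]{A} and \cite{AG}. Let $M\cong\ZZ^n$, and let $\Sigma$ be the fan in $M_\RR$ of a smooth projective toric variety $X_\Sigma$. We index the toric divisors $\oD_v$ by the primitive ray generators $v\in M$.

Let $H_1,\dots,H_s$ be the connected components of $H$. Each $H_i$ is a smooth hypersurface in a toric divisor $\oD_{m_i}$, transverse to the toric strata. The vectors $m_i$ may repeat, and no cone contains two different ones. Let $\pi\colon X\to X_\Sigma$ be the blow-up along $H$, let $D_v$ be the strict transform of $\oD_v$, and put $D=\sum_vD_v$.

Denote by $\cE_i$ the exceptional divisor over $H_i$ and by $E_i$ the class of its fibers. Then $\cE_i\cdot E_j=-\delta_{ij}$ and
\[
N_1(X)=N_1(X_\Sigma)\oplus\bigoplus_i\ZZ E_i,
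\]
where $N_1(X_\Sigma)$ consists of the classes orthogonal to all $\cE_i$. Define $W=\bigoplus_v\ZZ D_v^*$, $\wt$ and $y^\beta$ as in \eqref{eq:y}. Since $D_v=\pi^*\oD_v-\sum_{m_i=v}\cE_i$, we have
\begin{equation}\label{eq:wt}
\wt(E_i)=D_{m_i}^*,\qquad \wt(\bar\beta)=\sum_v(\oD_v\cdot\bar\beta)\,D_v^*\quad\text{for }\bar\beta\in N_1(X_\Sigma).
\end{equation}
In particular $\wt$ identifies $N_1(X_\Sigma)$ with the lattice of linear relations among the ray generators, that is, with the kernel of $W\to M$, $D_v^*\mapsto v$ \cite[\S6.4]{CLS}.

A codimension one cone $\rho\in\Sigma$ determines a toric curve $\oD_\rho$, with strict transform $D_\rho$. Let $w_{i\rho}$ be the number of points of $H_i\cap\oD_\rho$. It vanishes unless $m_i\in\rho$, because $H_i$ contains no torus fixed point. As $\cE_i\cdot D_\rho=w_{i\rho}$, we have
\begin{equation}\label{eq:kinks}
[D_\rho]=[\oD_\rho]-\sum_iw_{i\rho}E_i.
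\end{equation}

Fix a monoid $Q\subset N_1(X)\cap\overline{\mathrm{NE}}(X)$ which contains the $E_i$, the $[D_\rho]$ and the classes occurring in $\foD_{(X,D)}$. One may take the relevant monoid $Q(X,D)$ of \cite{A}, or the monoid of all effective classes. The heart is defined over $Q_E:=Q+\sum_i\ZZ E_i$.

To describe the completions, choose an ample divisor $A=\sum_vb_v\oD_v$ with all $b_v>0$, so large that $A':=\pi^*A-\sum_i\cE_i$ is ample. We truncate modulo the ideals
\[
I_k:=\{\beta\in Q\mid A'\cdot\beta\ge k\},\qquad
J_k:=\{\beta\in Q_E\mid \pi^*A\cdot\beta\ge k\}.
\]
Here $I_1$ and $J_1$ are the maximal ideals of $Q$ and $Q_E$. For finitely generated $Q$, the two filtrations are equivalent to those by powers of these ideals. Each $Q\setminus I_k$ is finite, so $\kk\ps Q=\varprojlim\kk[Q]/I_k$ consists of all formal sums $\sum_{\beta\in Q}c_\beta t^\beta$.

\subsection{The tropicalization}
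The tropicalization $B\subset W_\RR$ of $(X,D)$ is the image of the injective map $\Upsilon\colon M_\RR\to W_\RR$ which is linear on the cones of $\Sigma$ and sends $v$ to $D_v^*$. We identify $M_\RR$ with $B$ by $\Upsilon$, and put $B(\ZZ)=B\cap W$. On a maximal cone $\sigma$, the derivative of $\Upsilon$ identifies the lattices of integral tangent vectors:
\[
\Upsilon_\sigma\colon M\xrightarrow{\ \sim\ }\Lambda_\sigma:=\bigoplus_{v\in\sigma}\ZZ D_v^*\subset W.
\]
A \emph{monomial on $\sigma$} is an expression $ct^\beta z^m$ with $c\in\kk^\times$, $\beta\in N_1(X)$ and $m\in\Lambda_\sigma$. Thus the monomials on all cones lie in the single ring $\kk[N_1(X)\oplus W]$.

There are two choices of \emph{kinks} on the codimension one cones:
\[
\kappa_\rho=[D_\rho]\quad\text{(canonical)},\qquad\qquad \kappa_\rho=[\oD_\rho]\quad\text{(toric)}.
\]
Each comes with an integral affine structure off the cones of codimension two. Let $\rho=\sigma\cap\sigma'$, and let $v$ and $v'$ be the generators of $\sigma$ and $\sigma'$ outside $\rho$. The chart $\psi$ on $\sigma\cup\sigma'$ is linear and unimodular on both cones, and satisfies
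\begin{equation}\label{eq:chart}
\psi(D_v^*)+\psi(D_{v'}^*)+\sum_{r\in\rho}(D_r\cdot\kappa_\rho)\,\psi(D_r^*)=0,
\end{equation}
where $r$ runs over the generators of $\rho$. For the canonical kinks this is the definition of the affine structure on $B$ \cite[\S2.1.1]{AG}. For the toric kinks it is the wall relation in $M$ \cite[\S6.4]{CLS}, so it gives the linear structure of $M_\RR$.

In either case, monomials are transported from $\sigma$ to $\sigma'$ by
\begin{equation}\label{eq:transport}
\wp_\rho(ct^\beta z^m):=ct^{\beta+\delta(m)\kappa_\rho}z^{m'}.
\end{equation}
Here $m'\in\Lambda_{\sigma'}$ is the parallel transport of $m$, and $\delta$ is the primitive linear form on $\Lambda_\sigma$ which vanishes on $\rho$ and is nonnegative on $\sigma$.

The toric kinks are those of a piecewise linear function $\varphi_0\colon M_\RR\to N_1(X_\Sigma)_\RR$. For $(m,\beta)\in M\oplus N_1(X)$, the symbol $z^{(m,\beta)}$ stands on $\sigma$ for the monomial $t^{\beta-d\varphi_0|_\sigma(m)}z^{\Upsilon_\sigma(m)}$. Its values on adjacent cones are related by the toric transport \eqref{eq:transport}.

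\subsection{Broken lines and theta functions}
A \emph{wall} is a rational cone $\fod$ of codimension one in a maximal cone, together with a series $f_\fod$ in monomials $t^\beta z^m$ with $m$ tangent to $\fod$. A \emph{wall structure} over $Q$ (or $Q_E$) is a set of walls, only finitely many of which are nontrivial modulo each $I_k$ (or $J_k$). It comes with one of the two choices of kinks and affine structure.

A point of a maximal cone $\sigma$ is \emph{general} if it lies on no rational hyperplane of $\Lambda_\sigma\otimes\RR$. It is a \emph{wall point} if it lies on exactly one. For a wall point $x$, let $f_x$ be the product of the $f_\fod$ over all walls containing $x$. Wall structures with the same functions $f_x$ are \emph{equivalent}, and we do not distinguish them.

\begin{definition}\label{def:broken}
A \emph{broken line} with asymptotic direction $u\in B(\ZZ)\setminus\{0\}$ and general endpoint $p$ is a path $\gamma\colon(-\infty,0]\to B$ with $\gamma(0)=p$, made of finitely many segments. Each segment lies in a maximal cone, carries a monomial $\mu=ct^\beta z^m$ on that cone, and has velocity $-m$. The unbounded segment carries $z^u$.

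Consecutive segments meet at a wall point $x$, where $\gamma$ crosses the rational hyperplane through $x$ transversally. Let $\mu=ct^\beta z^m$ be the monomial before $x$, and let $\delta$ be the primitive equation of this hyperplane with $\delta(m)>0$. The monomial after $x$ is
\begin{itemize}
\item a term of $\mu f_x^{\delta(m)}$ other than $\mu$, if $x$ is interior to a maximal cone;
\item a term of $\wp_\rho(\mu)f_x^{\delta(m)}$, if $x$ lies on a codimension one cone $\rho\in\Sigma$.
\end{itemize}
The \emph{theta function} $\vartheta_u(p)$ is the sum of the final monomials of these broken lines. We put $\vartheta_0(p)=1$.
\end{definition}

This is the definition of \cite{GHS,A}, in the explicit form given in \cite[\S1.1]{AB}. Asking that the crossings occur at wall points excludes nothing. Indeed, going backwards from $p$, each segment projects to a point of $(\Lambda_\sigma\otimes\RR)/\RR m$ which lies on no rational hyperplane.

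From now on $f_x$ and $\vartheta_u(p)$ refer to $\foD_{(X,D)}$, which is a wall structure over $Q$ with the canonical kinks.

\begin{theorem}[{\cite[Theorem B]{GS}, \cite[Theorems 3.19 and 3.24]{GHS}}]\label{thm:GS}
The coordinate ring of the mirror to $(X,D)$ is
\[
\cR_{X^\vee}=\varprojlim_k\bigoplus_{u\in B(\ZZ)}(\kk[Q]/I_k)\,\vartheta_u,\qquad
\vartheta_{u_1}\vartheta_{u_2}=\sum_uC^u_{u_1u_2}\vartheta_u,
\]
where, for each $k$ and all general $p$ sufficiently close to $u$,
\begin{equation}\label{eq:product}
C^u_{u_1u_2}\equiv\big(\text{coefficient of $z^u$ in }\vartheta_{u_1}(p)\,\vartheta_{u_2}(p)\big)\mod I_k.
\end{equation}
For every general $p\in\sigma$, the map $\vartheta_u\mapsto\vartheta_u(p)$ is an algebra homomorphism $\cR_{X^\vee}\to\kk[\Lambda_\sigma]\ps Q$.
\end{theorem}

\subsection{The wall functions and the heart}
The toric wall structure $\foD_{(X_\Sigma,H)}$ of \cite{AG} lives on $M_\RR$, and its functions are power series in $t_1z^{m_1},\dots,t_sz^{m_s}$. It is obtained from the incoming walls $(\rho,(1+t_iz^{m_i})^{w_{i\rho}})$ by adding non-incoming walls until it is consistent. Its function at a wall point $x$ is therefore
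\begin{equation}\label{eq:toric}
\prod_i(1+t_iz^{m_i})^{w_i}\cdot\sum_{\ba\in\NN^s}c_\ba\prod_i(t_iz^{m_i})^{a_i}.
\end{equation}
Here $w_i=w_{i\rho}$ if $x\in\rho$, and $w_i=0$ if $x$ is interior to a maximal cone. The second factor is the contribution of the non-incoming walls. We have $c_0=1$, and the values of the other $c_\ba$ will play no role.

Put $m_\ba=\sum_ia_im_i$. Expanding $m_\ba$ in the generators of a maximal cone $\sigma$ gives a linear relation among ray generators, hence a class $\bar\beta_{\ba,\sigma}\in N_1(X_\Sigma)$ with $\wt(\bar\beta_{\ba,\sigma})=\sum_ia_iD^*_{m_i}-\Upsilon_\sigma(m_\ba)$. Set $\beta_{\ba,\sigma}=\bar\beta_{\ba,\sigma}-\sum_ia_iE_i$. By \eqref{eq:wt}, this is the unique class $\beta$ such that
\begin{equation}\label{eq:beta}
\beta\in N_1(X_\Sigma)-\sum_ia_iE_i\qquad\text{and}\qquad \wt(\beta)=-\Upsilon_\sigma(m_\ba).
\end{equation}

Arg\"uz and Gross also obtain a wall structure $T_0\foD^1_{(\widetilde X,\widetilde D)}$ on $M_\RR$, with the toric kinks, from a degeneration $\widetilde X$ of $X$. It involves further curve classes $F_i$, the general fibers of the ruled components of the degenerate fiber. We need only the following formulas.

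\begin{theorem}[{\cite[Theorems 6.1 and 6.2]{AG}}]\label{thm:AG}
Let $x\in\sigma$ be a wall point.
\begin{enumerate}
\item The function of $\foD_{(X,D)}$ at $x$ is
\begin{equation}\label{eq:fcan}
f_x=\prod_i\big(1+t^{E_i}z^{-D_{m_i}^*}\big)^{w_i}\cdot\sum_\ba c_\ba\,t^{\beta_{\ba,\sigma}}z^{\Upsilon_\sigma(m_\ba)}.
\end{equation}
\item The function of $T_0\foD^1_{(\widetilde X,\widetilde D)}$ at $x$ is obtained from \eqref{eq:toric} by the substitution $t_iz^{m_i}\mapsto z^{(m_i,\varphi_0(m_i)+F_i-E_i)}$.
\end{enumerate}
\end{theorem}

\begin{definition}[{\cite[Definition 4.3]{A}}]
The \emph{heart} $\foD^\heart_{(X,D)}$ is the wall structure over $Q_E$, with the toric kinks, that results from putting $F_i=0$ in $T_0\foD^1_{(\widetilde X,\widetilde D)}$. Its function at $x$ is thus
\begin{equation}\label{eq:fheart}
f_x^\heart=\prod_i(1+\xi_i)^{w_i}\cdot\sum_\ba c_\ba\prod_i\xi_i^{a_i},\qquad \xi_i:=z^{(m_i,\varphi_0(m_i)-E_i)}.
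\end{equation}
\end{definition}

We write $\vartheta_u^\heart(p)$ for the theta functions of the heart. Its \emph{ring of theta functions} has the basis $\vartheta_u^\heart$, with structure constants defined by the rule \eqref{eq:product} modulo the ideals $J_k$. A priori these constants lie in $\varprojlim\kk[Q_E]/J_k$. It is part of the theorem that they involve only classes in $Q$, so that the ring is defined over $\kk\ps Q$; see \cite[Remark 4.7]{A}.

\section{The theta functions of the heart}\label{sec:proof}

We first remove the affine structure from the definition of a broken line.

\begin{lemma}\label{lem:transport}
For either choice of kinks, the transport of a monomial $\mu=ct^\beta z^m$ across $\rho$ is
\[
\wp_\rho(\mu)=\mu\cdot(y^{\kappa_\rho})^{\delta(m)}.
\]
\end{lemma}

\begin{proof}
Use the notation of \eqref{eq:chart}. Of the boundary divisors not containing it, the curve $D_\rho$ meets only $D_v$ and $D_{v'}$, each transversally in one point. The same holds for $\oD_\rho$ in $X_\Sigma$. Hence
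\[
\wt(\kappa_\rho)=D_v^*+D_{v'}^*+\sum_{r\in\rho}(D_r\cdot\kappa_\rho)D_r^*,
\]
and \eqref{eq:chart} says that the linear extension of $\psi$ to $\Lambda_\sigma+\Lambda_{\sigma'}$ kills $\wt(\kappa_\rho)$. Now $\delta(m)$ is the coefficient of $D_v^*$ in $m$. So $m-\delta(m)\wt(\kappa_\rho)$ lies in $\Lambda_{\sigma'}$, and it has the same image under $\psi$ as $m$. It is therefore the vector $m'$ in \eqref{eq:transport}.
\end{proof}

Define the \emph{crossing functions} of the two wall structures at a wall point $x$ by
\[
\Phi_x:=y^{[D_\rho]}f_x,\qquad \Phi_x^\heart:=y^{[\oD_\rho]}f_x^\heart
\]
if $x$ lies on a codimension one cone $\rho\in\Sigma$, and by $\Phi_x:=f_x$ and $\Phi_x^\heart:=f_x^\heart$ otherwise. By Lemma \ref{lem:transport}, in both cases of Definition \ref{def:broken} the monomial following $\mu=ct^\beta z^m$ is chosen among the terms of
\begin{equation}\label{eq:rule}
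\mu\cdot\Phi_x^{\delta(m)}\quad\text{for }\foD_{(X,D)},\qquad\qquad
\mu\cdot(\Phi_x^\heart)^{\delta(m)}\quad\text{for }\foD^\heart_{(X,D)}.
\end{equation}
We now compare these functions. Consider the monoid
\[
Q^+:=\{\beta\in Q\mid \cE_i\cdot\beta\ge0\text{ for all }i\}.
\]

\begin{proposition}\label{prop:equal}
For every wall point $x$ we have $\Phi_x^\heart=\Phi_x$. This function is a series in the monomials $y^\beta$ with $\beta\in Q^+$.
\end{proposition}

\begin{proof}
Let $x\in\sigma$ and put $g=\sum_\ba c_\ba y^{\beta_{\ba,\sigma}}$. By \eqref{eq:wt} and \eqref{eq:beta}, formula \eqref{eq:fcan} reads
\[
f_x=g\prod_i(1+y^{E_i})^{w_i}.
\]

On a maximal cone containing $m_i$ we have $\xi_i=t^{-E_i}z^{D^*_{m_i}}=y^{-E_i}$. By Lemma \ref{lem:transport}, each passage to an adjacent cone multiplies $\xi_i$ by some $y^{\bar\beta}$ with $\bar\beta\in N_1(X_\Sigma)$. So on $\sigma$ we have $\prod_i\xi_i^{a_i}=y^\beta$ with $\beta\in N_1(X_\Sigma)-\sum_ia_iE_i$. The exponent of $z$ in this monomial is $\Upsilon_\sigma(m_\ba)$, so $\beta=\beta_{\ba,\sigma}$ by \eqref{eq:beta}. Since $w_i=0$ unless $m_i\in\sigma$, formula \eqref{eq:fheart} reads
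\[
f_x^\heart=g\prod_i(1+y^{-E_i})^{w_i}.
\]

If $x$ is interior to $\sigma$, both crossing functions equal $g$. If $x\in\rho$, then \eqref{eq:kinks} gives
\begin{equation}\label{eq:key}
\Phi_x=g\,y^{[\oD_\rho]}\prod_i\big(y^{-E_i}(1+y^{E_i})\big)^{w_{i\rho}}
=g\,y^{[\oD_\rho]}\prod_i(1+y^{-E_i})^{w_{i\rho}}=\Phi_x^\heart.
\end{equation}

Finally, the classes occurring in $\Phi_x$ lie in $Q$. Those occurring in $\Phi_x^\heart$ are sums of classes $\beta_{\ba,\sigma}$, $[\oD_\rho]$ and $-E_j$, each of which meets every $\cE_i$ nonnegatively.
\end{proof}

\begin{theorem}\label{thm:main}
For every asymptotic direction and every general endpoint, $\foD^\heart_{(X,D)}$ and $\foD_{(X,D)}$ have the same broken lines, carrying the same monomials. Their structure constants are equal and lie in $\kk\ps{Q^+}$. Thus $\vartheta^\heart_u\mapsto\vartheta_u$ is an isomorphism of $\kk\ps Q$-algebras from the ring of theta functions of the heart to $\cR_{X^\vee}$.
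\end{theorem}

\begin{proof}
The wall structure, the kinks and the affine structure enter Definition \ref{def:broken} only through the rule \eqref{eq:rule}. By Proposition \ref{prop:equal} the two rules are the same. Hence so are the broken lines, and
\[
\vartheta_u^\heart(p)=\vartheta_u(p)
\]
for all $u$ and all general $p$. Moreover, every term of this series has the form $cz^uy^\beta$ with $\beta\in Q^+$.

The coefficient on the right of \eqref{eq:product} is therefore the same element $C(p)\in\kk\ps{Q^+}$ for both wall structures. For each $k$, and $p$ close enough to $u$, it is congruent to $C^u_{u_1u_2}$ modulo $I_k$. In particular $C^u_{u_1u_2}\in\kk\ps{Q^+}$. On $Q^+$ we have $\pi^*A\cdot\beta\ge A'\cdot\beta$, so $Q^+\cap I_k\subset J_k$. Thus $C(p)$ and $C^u_{u_1u_2}$ are also finite and congruent modulo $J_k$. This says that $C^u_{u_1u_2}$ is the structure constant of the heart.
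\end{proof}

\begin{remark}
The common structure constants define a $\kk\ps{Q^+}$-subalgebra $\cR^+\subset\cR_{X^\vee}$ with topological basis $\vartheta_u$. Its completed base change to $Q$ is $\cR_{X^\vee}$. If one prefers to keep the coefficients $Q_E$ for the heart, the theorem identifies the resulting ring with the completed base change of $\cR^+$ to $Q_E$.
\end{remark}

In the computations of \cite{A}, the ring is realized by the series $\vartheta_u^\heart(p)$ at one fixed endpoint. The following complement shows that this gives the same ring.

\begin{proposition}\label{prop:endpoint}
For every general $p\in\sigma$, the map $\vartheta_u\mapsto\vartheta_u^\heart(p)$ is an injective algebra homomorphism $\cR_{X^\vee}\to\kk[\Lambda_\sigma]\ps Q$.
\end{proposition}

\begin{proof}
It is a homomorphism by Theorems \ref{thm:GS} and \ref{thm:main}. Put
\[
\cE:=\sum_ib_{m_i}\cE_i=\pi^*A-\sum_vb_vD_v,
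\]
and give $t^\beta z^m$ the \emph{order} $\cE\cdot\beta\in\ZZ$ and the \emph{weight} $m+\wt(\beta)\in W$. The series $\vartheta_u^\heart(p)$ is homogeneous of weight $u$. In the heart, the kinks have order zero and the nonconstant terms of $f_x^\heart$ have positive order. So $\vartheta_u^\heart(p)$ is the sum of a monomial $\mu_u$ of order zero, carried by the straight line in $M_\RR$, and of terms of positive order. The exponent of $z$ in $\mu_u$ is $\Upsilon_\sigma(\Upsilon^{-1}u)$, so the monomials $t^\beta\mu_u$ are distinct for distinct $(\beta,u)$.

Suppose that $\sum c_{\beta,u}t^\beta\vartheta_u^\heart(p)=0$ is a nontrivial relation. We may assume that all its summands have the same weight $\ell=u+\wt(\beta)$. The coordinates $u_v$ of $u\in B$ are nonnegative, so
\[
\cE\cdot\beta=\pi^*A\cdot\beta-\sum_vb_v(\ell_v-u_v)\ge-\sum_vb_v\ell_v.
\]
Hence there are summands of least order. Their leading terms $c_{\beta,u}t^\beta\mu_u$ cannot cancel, a contradiction.
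\end{proof}

\begin{example}
Let $X_\Sigma=\PP^2$, with rays $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(-1,-1)$ and line class $L$. Blow up a general point of $\oD_{v_1}$, and write $z_j=z^{D_{v_j}^*}$. Then $y^L=t^L/(z_1z_2z_3)$ and $y^E=t^E/z_1$. The walls are the two halves of the horizontal axis. On the ray through $v_1$ the crossing function is
\[
y^{L-E}(1+y^E)=y^L(1+y^{-E})=y^L+y^{L-E}.
\]
At a general point $p=(p_1,p_2)$ with $p_1>p_2>0$, both wall structures give
\[
\vartheta_{v_1}(p)=z_1,\qquad \vartheta_{v_2}(p)=z_2,\qquad \vartheta_{v_3}(p)=z_3(y^L+y^{L-E}).
\]
We recover the equation $\vartheta_{v_1}\vartheta_{v_2}\vartheta_{v_3}=t^L+t^{L-E}\vartheta_{v_1}$ of \cite[Example 4.8]{A}.
\end{example}

\section{Comparison with earlier work}\label{sec:comparison}

The proof in \cite{A} takes place on a slice $\widetilde B_1$ of the tropicalization of the degeneration $\widetilde X$. The wall structure there looks like the heart near the origin and like $\foD_{(X,D)}$ at infinity, and the endpoint is moved along a ray from one region to the other. This uses the consistency and the radiance of the intermediate wall structure, the monodromy of $\widetilde B_1$, a continuation of broken lines across the discriminant locus, and an argument at each end of the ray. Although Theorem \ref{thm:AG} is itself proved in \cite{AG} by means of $\widetilde B_1$, none of these steps is needed to pass from it to theta functions. The identity \eqref{eq:key} is the counterpart of the local calculation that \cite{A} makes at the discriminant locus.

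The idea of matching broken lines directly under a piecewise linear map is due to Gross, Hacking and Keel, who used it for surfaces with a toric model \cite[\S3]{GHK}. The same mechanism gives the mutation invariance of cluster theta functions \cite[Proposition 3.6]{GHKK}. In both cases one checks that a shear of the affine structure compensates for inverting the monomial in a wall function. Lemma \ref{lem:transport} replaces this check in all dimensions: once the tangent lattices are placed inside $W$, the shear is part of the factor $y^{\kappa_\rho}$, and the bijection of broken lines is the identity.

The grading by $W$ comes from the torus action on the mirror family \cite[\S5]{GHK}. The monoid $Q^+$, for $Q$ the monoid of effective classes, was introduced by Arg\"uz and Bousseau \cite{AB}, who showed that the mirror family descends to it. Here the fact that the structure constants lie in $\kk\ps{Q^+}$ is read off from the two sides of \eqref{eq:key}.

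\end{document}
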